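\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\di}{\mathfrak{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
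\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}_{\mathbb{H}}}
\newcommand{\End}{\mathrm{End}_{\mathbb{H}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Obata holonomy of compact homogeneous hypercomplex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the holonomy group of the Obata connection for every left-invariant hypercomplex structure on a compact Lie group and, more generally, for all of Joyce's homogeneous spaces $G/L$. The answer is read off from a directed graph attached to the Joyce decomposition. On $\SU(2k+1)$ the holonomy is the full stabiliser of the flag formed by those standard subalgebras $\su(2j+1)$ which are hypercomplex. This proves a conjecture of Brienza, Fowdar, Gentili and Vezzoni. We also find all the irreducible cases. They include compact simply connected manifolds with holonomy $\GL(n,\HH)$ for every $n\ge2$, and compact manifolds with restricted holonomy $\SL(n,\HH)$ for every $n\ge4$.
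\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{hypercomplex structure} on a manifold $M^{4n}$ consists of three integrable complex structures with $IJ=-JI=K$. Exactly one torsion-free connection makes them parallel \cite{Ob}. It is called the \emph{Obata connection}, and its holonomy group $\Hol(\nabla)$ is a subgroup of $\GL(n,\HH)$.

Spindel, Sevrin, Troost and Van Proeyen \cite{SSTvP} and Joyce \cite{Joy} found left-invariant hypercomplex structures on the product of any compact Lie group with a suitable torus. Starting from a simple group, one obtains
\begin{equation}\label{list}
\begin{gathered}
\SU(2k+1),\quad S^1\times\SU(2k),\quad \TT^k\times\SO(2k+1),\quad \TT^k\times\Sp(k),\quad \TT^{2k}\times\SO(4k),\\
\TT^{2k-1}\times\SO(4k+2),\quad \TT^2\times\mathrm E_6,\quad \TT^7\times\mathrm E_7,\quad \TT^8\times\mathrm E_8,\quad \TT^4\times\mathrm F_4,\quad \TT^2\times\mathrm G_2 .
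\end{gathered}
\end{equation}
Joyce also treated coset spaces $G/L$. We call all these spaces \emph{Joyce hypercomplex manifolds}. By the work of Dimitrov and Tsanov \cite{DT1,DT2}, they are all the hypercomplex manifolds on which a compact connected Lie group acts transitively by automorphisms (see also \cite{BGP}).

Soldatenkov \cite{Sol} proved that $\SU(3)$ has holonomy $\GL(2,\HH)$, and the holonomy of the other examples was expected to be maximal too (see e.g.\ \cite[\S1.1]{GLV}). Brienza, Fowdar, Gentili and Vezzoni \cite{BFGV} showed that this is false: on each group in \eqref{list} other than $\SU(2k+1)$, the holonomy is a proper subgroup of $\GL(n,\HH)$. They computed the holonomy algebra of $\TT^2\times\Sp(2)$, and characterised the structures whose restricted holonomy is contained in $\SL(n,\HH)$. On $\SU(2k+1)$ they proved that the holonomy reduces when one of the standard subalgebras $\su(2j+1)$, $1\le j<k$, is hypercomplex. They conjectured that it is full in all remaining cases, precisely for $\SU(5)$ and as an expectation for general $k$, and they verified this by computer for one structure on $\SU(5)$.

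Our first result gives the holonomy group of every Joyce hypercomplex manifold $G/L$. The tangent space is a sum of quaternionic subspaces $V_0\oplus V_1\oplus\dots\oplus V_m$, where $V_0$ is abelian and is zero for the groups in \eqref{list}. For $i\ge1$, the layer $V_i$ is built from the highest root $\su(2)$ of a simple subalgebra $\g_i\subseteq\g$. Let $\ka_i$ be the centraliser of this $\su(2)$ in $\g_i$. We form a directed graph on $\{1,\dots,m\}$, with loops allowed, by the rule
\[
i\to j\quad\Longleftrightarrow\quad \ka_i\text{ has non-zero projection to }V_j .
\]
For a strongly connected component $C$, put $V_C=\bigoplus_{i\in C}V_i$.
\begin{itemize}
\item If $C$ contains an arrow, possibly a loop, we call it \emph{cyclic} and set $\mf s_C=\sla(V_C)$.
\item Otherwise $C=\{i\}$ and we set $\mf s_C=\spa(V_i)$. Such a component is called \emph{flat} if $\g_i$ is an ideal of $\g$ isomorphic to $\spa(k)$ for some $k\ge1$.
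\end{itemize}

\begin{introthm}[Theorem \ref{main}]\label{A}
The Obata holonomy algebra of a Joyce hypercomplex manifold $G/L$ is
\[
\hol(\nabla)=\bigoplus_{C\ \mathrm{not\ flat}}\mf s_C\ \oplus\ \tau([\g,\g])\ \oplus\ \bigoplus_C\Hom(V_C,W_C),
\]
and the holonomy group is $\Hol(\nabla)=\Hol^0(\nabla)\cdot\delta(\Gamma)$.
\end{introthm}

Here $W_C$ is the sum of the other layers that can be reached from $C$ and a subspace of $V_0$. The elements of $\tau([\g,\g])$ and of $\delta(\Gamma)$ act on each layer as real scalars. All of these are given explicitly in \eqref{W}--\eqref{delta}. For example, the holonomy algebra of $\TT^2\times\mathrm G_2$ is $(\spa(3)\oplus\spa(1))\ltimes\HH^3$. For a generic structure on $\TT^2\times\mathrm E_6$ it is the stabiliser of a quaternionic line in $\mf{gl}(20,\HH)$.

On $\SU(2k+1)$, the parallel subbundles found in \cite{BFGV} turn out to be the only constraint.

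\begin{introthm}\label{B}
Equip $\SU(2k+1)$, $k\ge1$, with any left-invariant hypercomplex structure. Let $\su(3)\subset\su(5)\subset\dots\subset\su(2k+1)$ be the chain of its Joyce decomposition, and let $\mathcal F$ be the flag formed by the members that are quaternionic subspaces. Then $\Hol(\nabla)$ is the full stabiliser of $\mathcal F$ in $\GL(k(k+1),\HH)$. In particular, $\Hol(\nabla)=\GL(k(k+1),\HH)$ if and only if no proper member of the chain is quaternionic. All $2^{k-1}$ possible flags occur.
\end{introthm}

Our last result describes the irreducible case.

\begin{introthm}\label{C}
Let $M=G/L$ be a Joyce hypercomplex manifold of dimension $4n>0$.
\begin{enumerate}
\item $\Hol^0(\nabla)$ is irreducible if and only if $V_0=0$ and the graph consists of a single component, which is not flat. In that case $\Hol^0(\nabla)$ is $\Sp(n)$, $\SL(n,\HH)$ or $\GL(n,\HH)$.
\item If $M=G$ and $\Hol^0(\nabla)$ is irreducible, then $\Hol(\nabla)=\GL(n,\HH)$. The group $G$ carries such a structure if and only if $\g\cong\su(2k_1+1)\oplus\dots\oplus\su(2k_r+1)$, and then a dense open set of structures have this property.
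\item For $n\ge2$, the Stiefel manifold $\SU(n+1)/\SU(n-1)$ has holonomy $\GL(n,\HH)$.
\item A Joyce hypercomplex manifold with $\Hol^0(\nabla)=\SL(n,\HH)$, $n\ge2$, exists if and only if $n\ge4$.
\end{enumerate}
\end{introthm}

We are not aware of earlier compact examples whose restricted holonomy was shown to equal $\SL(n,\HH)$ with $n\ge2$. The full holonomy of our examples is $\SL(n,\HH)\times\mathbb Z$; it cannot be $\SL(n,\HH)$ in this class (Remark \ref{rmk:SL}).

The starting point is a lemma of \cite[\S3]{BFGV}, which extends Soldatenkov's computation for the Euler field: the projection onto each layer is the covariant derivative of a hyperholomorphic vector field. We use these projections to split the holonomy algebra into blocks. We then show that it is normalised by each $\spa(V_i)$ separately, which forces every non-zero block between two layers to be full. Neither the classification of irreducible holonomies \cite{MS} nor a computer is needed.

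Section \ref{sec:pre} fixes the notation. Section \ref{sec:lem} gives a closed formula for the Obata connection and the linear algebra of its diagonal blocks. In Section \ref{sec:hol} we prove Theorem \ref{A}, apply it to the list \eqref{list}, and deduce Theorem \ref{B}. Theorem \ref{C} is proved in Section \ref{sec:irr}.

\section{Preliminaries}\label{sec:pre}

Quaternionic vector spaces are left $\HH$-modules, with $\mathbf i,\mathbf j,\mathbf k$ acting as $I,J,K$. We write $\sla(V)$ for the $\HH$-linear endomorphisms of $V$ with zero real trace. This Lie algebra is simple, and it is non-compact if $\dim_\HH V\ge2$. If $V$ has a positive definite Hermitian form, $\spa(V)$ denotes the skew-adjoint $\HH$-linear endomorphisms.

\subsection{Joyce decomposition}

Let $G$ be a compact connected Lie group. Fix a maximal torus $T$, a system of positive roots and an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\g$. A simple ideal of $\g$ splits orthogonally as $\di\oplus\f\oplus\ka$, where $\di\cong\su(2)$ corresponds to its highest root and $\ka$ is the centraliser of $\di$ in the ideal. Split every simple ideal of $\g$ in this way, then every simple ideal of each resulting $\ka$, and so on. This produces simple $T$-invariant subalgebras
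\[
\g_i=\di_i\oplus\f_i\oplus\ka_i,\qquad i=1,\dots,d .
\]
Number them so that each one precedes those it contains. The following properties hold \cite{Joy,Wo}.
\begin{itemize}
\item[(J1)] For $i<j$, either $\g_j\subseteq\ka_i$, or $\g_i$ and $\g_j$ commute and are orthogonal.
\item[(J2)] There is an orthogonal decomposition $\g=\mf b\oplus\bigoplus_i(\di_i\oplus\f_i)$. Here $\mf b\subseteq\mf t$ is the direct sum of the centre of $\g$ and the centres $\mf z_i$ of the $\ka_i$, and it commutes with every $\di_i$.
\item[(J3)] The $\di_i$-module $\f_i$ is a sum of copies of $\C^2$. Moreover $[\ka_i,\f_i]\subseteq\f_i$ and $[\f_i,\f_i]\subseteq\di_i\oplus\ka_i$.
\end{itemize}
If $\f_i\neq0$, the ideal $\f_i+[\f_i,\f_i]$ is all of $\g_i$, and if $\f_i=0$ then $\ka_i=0$. Hence:
\begin{itemize}
\item[(J4)] The $\ka_i$-components of $[\f_i,\f_i]$ span $\ka_i$, and $\ka_i$ acts faithfully on $\f_i$.
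\end{itemize}
Put $n_i=1+\frac14\dim\f_i$. The list of Wolf spaces \cite{Wo} gives the following values, where $N\ge7$ in the orthogonal case.
\begin{equation}\label{wolf}
\begin{array}{c|cccccccc}
\g_i&\su(N)&\mf{so}(N)&\spa(N)&\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\ka_i&\mf u(N-2)&\su(2)\oplus\mf{so}(N-4)&\spa(N-1)&\su(2)&\spa(3)&\su(6)&\mf{so}(12)&\mathrm E_7\\
n_i&N-1&N-3&N&3&8&11&17&29
\end{array}
\end{equation}
In particular $\mf z_i$ is a line $\R z_i$ when $\g_i\cong\su(N)$ with $N\ge3$, and is zero otherwise.

\subsection{Joyce hypercomplex structures}

Let $L\subseteq G$ be a closed subgroup. Suppose that, for a numbering as above and some $0\le m\le d$,
\[
\mf l=(\mf l\cap\mf b)\oplus\bigoplus_{j>m}(\di_j\oplus\f_j),\qquad\text{so that}\qquad
\m:=\mf l^\perp=\mf a\oplus\bigoplus_{i\le m}(\di_i\oplus\f_i),\quad \mf a=\m\cap\mf b .
\]
Group manifolds correspond to $L=\{1\}$ and $m=d$. Suppose also that we are given a decomposition $\mf a=V_0\oplus\R e_1\oplus\dots\oplus\R e_m$, not necessarily orthogonal, and a quaternionic structure on $V_0$.

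For $1\le i\le m$ choose a basis $x^i_1,x^i_2,x^i_3$ of $\di_i$ with $[x_1^i,x_2^i]=2x_3^i$ and cyclic permutations. We take $x^i_1\in\mf t$, acting by $2\sqrt{-1}$ on the highest root space of $\g_i$. Identify $\R e_i\oplus\di_i$ with $\HH e_i$ by $(\mathbf ie_i,\mathbf je_i,\mathbf ke_i)=(x^i_1,x^i_2,x^i_3)$, and let $\mathbf i,\mathbf j,\mathbf k$ act on $\f_i$ as $\ad_{x^i_1},\ad_{x^i_2},\ad_{x^i_3}$. Thus
\begin{equation}\label{brackets}
[pe_i,qe_i]=(pq-qp)e_i\quad(p,q\in\HH),\qquad [qe_i,Y]=qY\quad(q\in\operatorname{Im}\HH,\ Y\in\f_i).
\end{equation}
The \emph{layer} $V_i=\HH e_i\oplus\f_i$ has quaternionic dimension $n_i$, and $\m=V_0\oplus V_1\oplus\dots\oplus V_m$.

We require $\Ad(L)$ to preserve this quaternionic structure, which is automatic if $L$ is connected. It then defines an invariant hypercomplex structure on $M=G/L$, and we call $M$ a \emph{Joyce hypercomplex manifold}. Every left-invariant hypercomplex structure on $G$ has this form \cite{DT1}. According to \cite{DT2}, so does every invariant hypercomplex structure on a coset space of $G$; see \cite[\S2.3]{BM} for a summary. These classification results serve only to identify the class of manifolds to which our theorems apply.

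We record two consequences of (J1) and (J2). From now on $1\le i\le m$.
\begin{itemize}
\item[(J5)] The subalgebra $\mf l\oplus\mf a$ commutes with $\mf a$ and $\di_i$, and preserves $\mf l$, $\f_i$ and $\ka_i$.
\item[(J6)] If $X\in\mf l\oplus\mf a\oplus\bigoplus_{j\le m}\di_j$, then $X$ normalises $\g_i$, and acts on it as its orthogonal projection $X'\in\g_i$ does.
\end{itemize}
In (J5), $[\mf l,\mf a]$ vanishes because it lies in both $\mf l$ and $\m$. In (J6), we have $\langle[X-X',Y],Y'\rangle=\langle X-X',[Y,Y']\rangle=0$ for $Y,Y'\in\g_i$.

Let $P_0,\dots,P_m$ be the projections onto $V_0,\dots,V_m$ in the decomposition $\g=\mf l\oplus V_0\oplus\dots\oplus V_m$. For $X\in\g$ write
\[
P_iX=q_i(X)e_i+X_i\quad(q_i(X)\in\HH,\ X_i\in\f_i),\qquad \eps_i(X)=\operatorname{Re}q_i(X).
\]
Let $\kappa_i\colon\g\to\ka_i$ be the orthogonal projection. The orthogonal projection of $X$ to $\g_i$ is then $(\operatorname{Im}q_i(X))e_i+X_i+\kappa_iX$. A linear map between sums of the $V_j$ will be regarded as an endomorphism of $\m$, equal to zero on the other summands.

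\subsection{Invariant connections}\label{sec:wang}

We use the following standard results of Nomizu and Wang \cite[Chapter X]{KN}. Invariant connections on $G/L$ correspond to $\Ad(L)$-equivariant linear maps $\Lambda\colon\g\to\mf{gl}(\m)$ such that $\Lambda_X=\ad_X|_\m$ for $X\in\mf l$. The connection preserves $I,J,K$ if and only if each $\Lambda_X$ is $\HH$-linear. It is torsion-free if and only if
\begin{equation}\label{torsion}
\Lambda_XY-\Lambda_YX=[X,Y]_\m\qquad(X,Y\in\m).
\end{equation}
The holonomy algebra at the origin $o$ is the smallest subspace of $\mf{gl}(\m)$ which contains the operators
\[
R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}\qquad(X,Y\in\g)
\]
and is stable under $[\Lambda_X,\cdot\,]$ for all $X\in\g$. Parallel transport along $t\mapsto\exp(tX)o$ is given by $\exp(tX)_*\circ e^{-t\Lambda_X}$.

\section{Technical Lemmas}\label{sec:lem}

Let $Q=\{1,\mathbf i,\mathbf j,\mathbf k\}$ and $\lambda_i=\langle x^i_1,x^i_1\rangle$. For $X,Y\in\f_i$ define
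\[
h_i(Y,X)=\frac1{2\lambda_i}\sum_{u\in Q}\langle Y,uX\rangle\,u,\qquad
\mu_i(X,Y)=(\kappa_i[X,Y])_\m,\qquad
\nu_i(X,Y)=\frac12\sum_{u\in Q}\bar u\,\mu_i(X,uY).
\]
Then $h_i$ is a positive definite Hermitian form, $\HH$-linear in its first argument. We extend it to $V_i$ by making $e_i$ a unit vector orthogonal to $\f_i$. The notation $\spa(V_i)$ always refers to this form.

For $u$ imaginary we have $\langle[X,Y],ue_i\rangle=\langle uX,Y\rangle$. Therefore
\begin{equation}\label{ff}
[X,Y]_\m=\big(h_i(Y,X)-h_i(X,Y)\big)e_i+\mu_i(X,Y)\qquad(X,Y\in\f_i).
\end{equation}
The map $\nu_i(X,\cdot)$ is $\HH$-linear, being a multiple of the average of $\mu_i(X,\cdot)$ over the group $\pm Q$. The group $\exp\di_i$ fixes $\ka_i$ pointwise and acts on $\f_i$ by unit quaternions, so $\mu_i(uX,uY)=\mu_i(X,Y)$ for $u\in Q$. For $u\ne1$ this gives $\mu_i(X,uY)=\mu_i(Y,uX)$, whence
\begin{equation}\label{nu}
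\nu_i(X,Y)-\nu_i(Y,X)=\mu_i(X,Y).
\end{equation}

For group manifolds, the formula for $\Lambda_Xe_i$ in the next lemma is due to \cite[\S3]{BFGV}.

\begin{lem}\label{nomizu}
The Obata connection is given by $\Lambda_X|_{V_0}=0$ and
\begin{align*}
\Lambda_X(pe_i)&=-p\,P_iX&&(p\in\HH),\\
\Lambda_XY&=[\kappa_iX,Y]-\eps_i(X)Y+h_i(Y,X_i)e_i+\nu_i(X_i,Y)&&(Y\in\f_i).
\end{align*}
Moreover, as endomorphisms of $\m$,
\begin{align}
[\ad_A,\Lambda_X]&=\Lambda_{[A,X]}&&(A\in\mf l\oplus\mf a,\ X\in\g),\label{equiv}\\
\ad_X-\Lambda_X&=\textstyle\sum_{i=1}^m q_i(X)P_i&&(X\in\mf t).\label{cartan}
\end{align}
\end{lem}

\begin{proof}
Define $\Lambda$ by the stated formulae. Each $\Lambda_X$ is $\HH$-linear, since $\ka_i$ commutes with $\di_i$. By (J5), $\Ad(\exp A)$ preserves every ingredient of the definition when $A\in\mf l\oplus\mf a$, and \eqref{equiv} follows. By (J5) and (J6), $\Lambda_X=\ad_X|_\m$ for $X\in\mf l$.

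To check \eqref{torsion}, put $\m_0=\mf a\oplus\bigoplus_i\di_i$ and note that
\begin{equation}\label{m0}
\Lambda_YX=-\textstyle\sum_jq_j(X)P_jY\qquad(X\in\m_0,\ Y\in\m).
\end{equation}
There are four cases.
\begin{enumerate}
\item If $X,Y\in\m_0$, the left side of \eqref{torsion} is $\sum_j(q_j(X)q_j(Y)-q_j(Y)q_j(X))e_j$. This equals $[X,Y]$ by \eqref{brackets}.
\item If $X\in\m_0$ and $Y\in\f_i$, it is $[\kappa_iX,Y]-\eps_i(X)Y+q_i(X)Y$. This equals $[X,Y]$ by \eqref{brackets} and (J6).
\item If $X\in\f_j$ and $Y\in\f_i$ with $i<j$, then $\Lambda_YX=0$ and $\Lambda_XY=[\kappa_iX,Y]=[X,Y]$ by (J1).
\item If $X,Y\in\f_i$, the identity follows from \eqref{ff} and \eqref{nu}.
\end{enumerate}
So $\Lambda$ defines the Obata connection of $G/L^0$, which is the pull-back of that of $G/L$.

Finally, $\mf t=(\mf t\cap\mf l)\oplus(\mf t\cap\m_0)$. Both sides of \eqref{cartan} vanish on the first summand. On the second, \eqref{cartan} follows from \eqref{torsion} and \eqref{m0}.
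\end{proof}

For vectors $v,w$ in a Hermitian space $(V,h)$, let $E_{v,w}$ be the $\HH$-linear map $x\mapsto h(x,w)v$. Its adjoint is $E_{w,v}$. Define $\sigma_i\colon\g\to\spa(V_i)$ by
\[
\sigma_i(X)=\ad_{\kappa_iX}|_{\f_i}-E_{(\operatorname{Im}q_i(X))e_i,\,e_i}+E_{e_i,X_i}-E_{X_i,e_i},
\]
where the first term is zero on $\HH e_i$.

\begin{lem}\label{diag}
The diagonal block $D_i(X)=P_i\Lambda_XP_i$ equals
\[
D_i(X)=\sigma_i(X)-\eps_i(X)P_i+E_{e_i,Z_iX_i},
\]
where $Z_i\in\spa(\f_i)$ vanishes if and only if $P_i\ka_i=0$.
\end{lem}

\begin{proof}
Since $\ka_i\perp\di_i\oplus\f_i$, we have $P_iB=\eps_i(B)e_i$ for $B\in\ka_i$. Let $\zeta_i\in\ka_i$ satisfy $\langle\zeta_i,B\rangle=\lambda_i\eps_i(B)$ for all $B\in\ka_i$, and put $Z_i=\ad_{\zeta_i}|_{\f_i}$. By (J4), $Z_i=0$ exactly when $P_i\ka_i=0$. For $X,Y\in\f_i$ we get $P_i\mu_i(X,Y)=\lambda_i^{-1}\langle Z_iX,Y\rangle e_i$, and hence $P_i\nu_i(X,Y)=h_i(Y,Z_iX)e_i$. Now apply Lemma \ref{nomizu}.
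\end{proof}

We shall use the following remark twice. If $V$ is a direct sum of at least two non-zero quaternionic subspaces, then the off-diagonal blocks of $\End(V)$ generate $\sla(V)$. Indeed, the subalgebra they generate is also normalised by the diagonal blocks, so it is a non-zero ideal of $\sla(V)$.

\begin{lem}\label{generation}
Let $V=\HH e\oplus F$ be an orthogonal sum with $|e|=1$, and let $Z\in\spa(F)$. The Lie algebra $\mf n$ generated by
\[
E_{qe,e}\quad(q\in\operatorname{Im}\HH)\qquad\text{and}\qquad A_X=E_{e,(1+Z)X}-E_{X,e}\quad(X\in F)
\]
is $\spa(V)$ if $Z=0$, and $\sla(V)$ if $Z\ne0$.
\end{lem}

\begin{proof}
The generators lie in $\sla(V)$, and in $\spa(V)$ if $Z=0$. Put $S=1+Z$, which is invertible. The commutator $[A_X,A_Y]$ preserves $\HH e$ and $F$, and
\begin{equation}\label{AA}
[A_X,A_Y]e=\big(h(X,SY)-h(Y,SX)\big)e,\qquad [A_X,A_Y]|_F=(E_{Y,X}-E_{X,Y})S^*.
\end{equation}
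The operators $E_{Y,X}-E_{X,Y}$ span $\spa(F)$. Subtracting suitable $E_{qe,e}$, we find for every $B\in\spa(F)$ an element $\Phi_B\in\mf n$ which equals $BS^*$ on $F$ and a real scalar $t$ on $\HH e$. As $\Phi_B$ is trace-free, $4t=\operatorname{tr}_\R(BZ)$. If $Z=0$, the $\Phi_B$ and the generators span $\spa(V)$.

Suppose $Z\ne0$ and take $B=Z$. Then $t=\frac14\operatorname{tr}_\R Z^2<0$, and $U:=\Phi_Z|_F=Z-Z^2$. For $X\in F$ we have
\[
[\Phi_Z,E_{X,e}]=E_{(U-t)X,e},\qquad[\Phi_Z,E_{e,X}]=E_{e,(t-U^*)X}.
\]
Since $U$ commutes with $S$ and $U+U^*=-2Z^2$, it follows that
\[
[\Phi_Z,A_X]-A_{(U-t)X}=2E_{e,(t+Z^2)SX}.
\]
The operator $t+Z^2$ is negative definite, hence invertible. So $\mf n$ contains $\Hom(F,\HH e)$. As it contains the $A_X$, it also contains $\Hom(\HH e,F)$. Therefore $\mf n=\sla(V)$.
\end{proof}

\begin{lem}\label{flat}
The map $\sigma_i$ is a Lie algebra homomorphism if and only if $\g_i$ is an ideal of $\g$ isomorphic to $\spa(k)$ for some $k\ge1$.
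\end{lem}

\begin{proof}
By (J4), the kernel of $\sigma_i$ is $\g_i^\perp$. By Lemma \ref{generation}, its image generates $\spa(V_i)$. So if $\sigma_i$ is a homomorphism, then $\g_i^\perp$ and $\g_i$ are ideals and $\g_i\cong\spa(V_i)$.

Conversely, suppose that $\g_i$ is an ideal isomorphic to $\spa(V)$, where $V=\HH e\oplus F$. Highest root subalgebras are conjugate and all automorphisms of $\su(2)$ are inner. We may therefore assume that $qe_i$ corresponds to $-E_{qe,e}$ for $q\in\operatorname{Im}\HH$. Then $\ka_i=\spa(F)$ and $\f_i=\{A_X:X\in F\}$, with $A_X=E_{e,X}-E_{X,e}$. We have
\[
[-E_{qe,e},A_X]=A_{qX},\qquad[B,A_X]=A_{BX}\quad(B\in\spa(F)),
\]
so $X\mapsto A_X$ is an $\HH$-linear and $\ka_i$-equivariant identification of $F$ with $\f_i$. Comparing \eqref{AA} with \eqref{ff} shows that $h$ and $h_i$ have the same imaginary part on $F$, so they agree. Under the resulting isometry $V\cong V_i$, the map $\sigma_i|_{\g_i}$ is the identity. Since $\sigma_i$ vanishes on the ideal $\g_i^\perp$, it is a homomorphism.
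\end{proof}

\section{The holonomy group}\label{sec:hol}

\subsection{Proof of Theorem \ref{A}}

Recall that $i\to j$ means $P_j\ka_i\ne0$, for $1\le i,j\le m$. Write $i\rightsquigarrow j$ if $i=j$ or there is a directed path from $i$ to $j$. The \emph{components} are the classes of the relation ``$i\rightsquigarrow j$ and $j\rightsquigarrow i$''. Cyclic and flat components, and the simple Lie algebras $\mf s_C$, were defined in the introduction. For a component $C$, put $n_C=\sum_{i\in C}n_i$ and $P_C=\sum_{i\in C}P_i$. Define
\begin{gather}
W_C=\bigoplus_{C\rightsquigarrow j,\ j\notin C}V_j\ \oplus\ \sum_{C\rightsquigarrow j}\operatorname{span}_\HH(P_0\ka_j),\label{W}\\
\tau(X)=\sum_C\Big(\frac1{n_C}\sum_{i\in C}n_i\,\eps_i(X)\Big)P_C\qquad(X\in\g),\label{tau}\\
\Gamma=\{X\in\mf t:\exp X\in L\},\qquad\delta(X)=P_0+\sum_{i=1}^me^{q_i(X)}P_i\qquad(X\in\Gamma).\label{delta}
\end{gather}

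\begin{thm}\label{main}
For every Joyce hypercomplex manifold,
\begin{equation}\label{holalg}
\hol(\nabla)=\bigoplus_{C\ \mathrm{not\ flat}}\mf s_C\ \oplus\ \tau([\g,\g])\ \oplus\ \bigoplus_C\Hom(V_C,W_C).
\end{equation}
The group $\Hol^0(\nabla)$ is the connected subgroup of $\GL(n,\HH)$ with this Lie algebra, and $\Hol(\nabla)=\Hol^0(\nabla)\cdot\delta(\Gamma)$. Moreover $e^{q_i(X)}=\pm e^{\eps_i(X)}$ for $X\in\Gamma$.
\end{thm}

\begin{proof}
Write $\hol=\hol(\nabla)$, and let $\mf N$ be its normaliser in $\End(\m)$. Then $\mf N$ is a Lie algebra containing $\hol$ and every $\Lambda_X$.

\medskip\noindent\emph{Step 1: the off-diagonal blocks of $\Lambda_X$ lie in $\hol$.}
By \eqref{equiv} and the description of $\hol$ in Section \ref{sec:wang}, we have $\ad_{e_i}\in\mf N$. By \eqref{cartan}, $\Lambda_{e_i}=\ad_{e_i}-P_i$, so $P_i\in\mf N$. The blocks $\Hom(V_i,V_j)$, with $0\le i,j\le m$ and $i\ne j$, are joint eigenspaces of $[P_1,\cdot\,],\dots,[P_m,\cdot\,]$ with distinct non-zero weights. Hence $\hol$ contains every off-diagonal block of each of its elements. Using \eqref{equiv} again,
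\[
R(e_i,X)=[\ad_{e_i}-P_i,\Lambda_X]-\Lambda_{[e_i,X]}=-[P_i,\Lambda_X].
\]
Taking blocks, we obtain $P_j\Lambda_XP_i\in\hol$ for $i\ge1$ and $j\ne i$. Since $\Lambda_XP_0=0$, the claim follows. In particular
\begin{equation}\label{DinN}
D_1(X)+\dots+D_m(X)\in\mf N\qquad(X\in\g).
\end{equation}

\medskip\noindent\emph{Step 2: $\spa(V_i)\subseteq\mf N$ for all $i\ge1$, and $\sla(V_i)\subseteq\mf N$ if $i\to i$.}
We use induction on $i$. Let $X\in\di_i\oplus\f_i$. For $j\ne i$ we have $P_jX=0$, so $D_j(X)=\ad_{\kappa_jX}|_{\f_j}\in\spa(V_j)$. This is zero for $j>i$ by (J1), and it lies in $\mf N$ for $j<i$ by induction. Therefore \eqref{DinN} gives $D_i(X)\in\mf N$. By Lemmas \ref{diag} and \ref{generation}, these operators generate $\sla(V_i)$ if $i\to i$, and $\spa(V_i)$ otherwise.

\medskip\noindent\emph{Step 3: $\hol$ contains $\mf r:=\bigoplus_C\Hom(V_C,W_C)$, and it contains $\mf s_C$ if $|C|\ge2$.}
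Let $i\ge1$, $j\ge0$ and $j\ne i$. By Step 2, the space $\hol\cap\Hom(V_i,V_j)$ is stable under right composition with $\spa(V_i)$. It is therefore stable under the associative algebra generated by $\spa(V_i)$, which is $\End(V_i)$. Consequently it equals $\Hom(V_i,U_{ji})$, where $U_{ji}\subseteq V_j$ is the sum of the images of its elements. For $X,Y\in\f_i$, Step 1 and \eqref{nu} give
\[
P_j\mu_i(X,Y)=P_j\Lambda_XY-P_j\Lambda_YX\in U_{ji}.
\]
By (J4), $U_{ji}$ contains $\operatorname{span}_\HH(P_j\ka_i)$. If $j\ge1$, then $U_{ji}$ is also $\spa(V_j)$-invariant by Step 2, so it equals $V_j$ whenever $i\to j$.

We have shown that $\hol$ contains $\Hom(V_i,V_j)$ for every arrow $i\to j$ with $i\neq j$, and that it contains $\Hom(V_i,\operatorname{span}_\HH(P_0\ka_i))$ for every $i$. Now take commutators along paths without repeated vertices. We obtain $\Hom(V_i,V_j)\subseteq\hol$ whenever $i\rightsquigarrow j$ and $i\ne j$, and $\Hom(V_i,\operatorname{span}_\HH(P_0\ka_j))\subseteq\hol$ whenever $i\rightsquigarrow j$. Hence $\mf r\subseteq\hol$. If $|C|\ge2$, the blocks inside $C$ generate $\sla(V_C)$, by the remark before Lemma \ref{generation}.

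\medskip\noindent\emph{Step 4: the holonomy algebra.}
Put
\[
\mf p=\mf r\oplus\bigoplus_C(\mf s_C\oplus\R P_C).
\]
If $V_{C'}\subseteq W_C$ then $W_{C'}\subseteq W_C$. It follows that $\mf p$ is a Lie algebra and $\mf r$ is an ideal in it. By Steps 1--3, $\mf p\subseteq\mf N$.

Lemma \ref{nomizu} shows that $\Lambda_XV_C\subseteq V_C\oplus W_C$. By Lemma \ref{diag}, $D_i(X)$ has real trace $-4n_i\eps_i(X)$. Thus $\Lambda_X\in\mf p$, and
\[
\Lambda_X\equiv\sum_Cs_C(X)-\tau(X)\pmod{\mf r}
\]
for linear maps $s_C\colon\g\to\mf s_C$, with $s_C=\sigma_i$ when $C=\{i\}$ is not cyclic. Consequently $\mf r\subseteq\hol\subseteq\mf p$, and $\hol$ is the smallest ideal of $\mf p$ containing $\mf r$ and the curvature operators. These satisfy
\[
R(X,Y)\equiv\sum_C\Big([s_C(X),s_C(Y)]-s_C([X,Y])\Big)+\tau([X,Y])\pmod{\mf r}.
\]
Every ideal of the reductive algebra $\mf p/\mf r$ is the sum of some of the simple factors $\mf s_C$ and a subspace of the centre. Therefore $\hol$ is the sum of $\mf r$, of $\tau([\g,\g])$, and of those $\mf s_C$ for which $s_C$ is not a homomorphism.

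If $|C|\ge2$, we already know that $\mf s_C\subseteq\hol$. If $C=\{i\}$ has a loop, then $n_i\ge2$, and by Step 2 the image of $s_C$ generates the non-compact simple algebra $\sla(V_i)$. This algebra is not a quotient of $\g$, so $s_C$ is not a homomorphism. If $C$ is not cyclic, Lemma \ref{flat} says that $s_C$ is a homomorphism exactly when $C$ is flat. This proves \eqref{holalg}.

\medskip\noindent\emph{Step 5: the full holonomy group.}
We first show that every connected component of $L$ meets $T$. By construction, $I$ preserves $\mf t\cap\m$ and acts as $\pm\sqrt{-1}$ on the positive and negative root spaces in $\m^\C$, respectively. Since $I$ is integrable, $\mf q=\mf l^\C\oplus\m^{1,0}_I$ is a subalgebra. It contains all positive root spaces, and it is normalised by $T$ and by $L$. A negative root space $\g_{-\alpha}\subseteq\m^\C$ does not normalise $\mf q$, because $[\g_{-\alpha},[\g_{-\alpha},\g_\alpha]]=\g_{-\alpha}\not\subseteq\mf q$. So the normaliser of $\mf q$ is the parabolic subalgebra $\mf t^\C+\mf q$. Its stabiliser in $G$ is connected with Lie algebra $\mf l+\mf t$, and hence equals $L^0T$. Thus $L\subseteq L^0T$, as required.

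A loop at $o$ is therefore homotopic to the projection of a path in $G$ from $1$ to a point of $L\cap T$. Since $G/T$ is simply connected, this path can be deformed into $T$ with fixed endpoints. So every class in $\pi_1(M,o)$ contains a loop $t\mapsto\exp(tX)o$, $0\le t\le1$, with $X\in\Gamma$. Parallel transport around this loop is $e^{\ad_X}e^{-\Lambda_X}$.

For $X\in\mf t$ we have $q_i(X)\in\R+\R\mathbf i$, and $\ad_X$ commutes with $I$ and with each $P_i$. By \eqref{cartan}, $\ad_X$ commutes with $\Lambda_X$ and $e^{\ad_X}e^{-\Lambda_X}=\delta(X)$. Hence $\Hol(\nabla)=\Hol^0(\nabla)\cdot\delta(\Gamma)$. Finally, $\delta(X)$ commutes with $J$, so each $e^{q_i(X)}$ is real.
\end{proof}

\subsection{The groups in the list \eqref{list}}

The space $\ka_i$ is the sum of the $\di_j\oplus\f_j$ with $\g_j\subsetneq\g_i$ and of the $\mf z_k$ with $\g_k\subseteq\g_i$. Therefore
\begin{equation}\label{arrows}
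i\to j\quad\Longleftrightarrow\quad\g_j\subsetneq\g_i,\ \text{ or }\ \eps_j(\mf z_k)\ne0\ \text{ for some }\g_k\subseteq\g_i .
\end{equation}
Similarly $\tau([\g,\g])=\tau(\bigoplus_k\mf z_k)$. When $V_0=0$, the holonomy algebra is thus read off from the table \eqref{wolf} and the coordinates of the vectors $z_k$ in the basis $e_1,\dots,e_m$. We spell out the result for the groups other than $\SU(2k+1)$.

\begin{cor}\label{simple}
\begin{enumerate}
\item For every left-invariant hypercomplex structure on $\TT^k\times\SO(2k+1)$ $(k\ge3)$, $\TT^{2k}\times\SO(4k)$ $(k\ge2)$, $\TT^2\times\mathrm G_2$, $\TT^4\times\mathrm F_4$, $\TT^7\times\mathrm E_7$ or $\TT^8\times\mathrm E_8$,
\[
\hol(\nabla)=\bigoplus_{i=1}^m\spa(V_i)\oplus\bigoplus_{\g_j\subsetneq\g_i}\Hom(V_i,V_j).
\]
On $\TT^k\times\Sp(k)$ the same formula holds with the summand $\spa(V_1)$ removed.
\item For a dense open set of left-invariant hypercomplex structures on $S^1\times\SU(2k)$ or $\TT^{2k-1}\times\SO(4k+2)$, with $k\ge2$, or on $\TT^2\times\mathrm E_6$,
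\[
\hol(\nabla)\cong\big(\sla(n-s,\HH)\oplus\spa(1)^{\oplus s}\oplus\R^c\big)\ltimes\Hom(\HH^{n-s},\HH^s).
\]
Here $(n,s,c)$ is $(k^2,1,\min\{2,k-1\})$, $(2k(k+1),k,1)$ and $(20,1,2)$, respectively.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case all $\mf z_j$ vanish by \eqref{wolf}. So the arrows are the strict inclusions, no component is cyclic, and $\tau([\g,\g])=0$. Only $\g_1$ is an ideal of $\g$.

In the second case, let $s$ be the number of $\g_i$ isomorphic to $\su(2)$. No arrow leaves these vertices. By \eqref{wolf}, every other $\g_i$ contains some $z_l$. Generically all $\eps_j(z_l)$ are non-zero, and then each of these other vertices has an arrow to every vertex. So there is one cyclic component, and $s$ further components which are not flat. As the basis $e_1,\dots,e_m$ varies, $(\eps_1,\dots,\eps_m)$ restricts to an arbitrary injective map $\bigoplus_l\mf z_l\to\R^m$. Generically, therefore, $\tau([\g,\g])$ has dimension $c=\min\{s+1,\sum_l\dim\mf z_l\}$. The stated values follow from \eqref{wolf}.
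\end{proof}

For the exceptional groups in the first case one finds:
\[
\begin{array}{c|cccc}
&\TT^2\times\mathrm G_2&\TT^4\times\mathrm F_4&\TT^7\times\mathrm E_7&\TT^8\times\mathrm E_8\\ \hline
(n_i)&(3,1)&(8,3,2,1)&(17,9,5,1,1,1,1)&(29,17,9,5,1,1,1,1)\\
\dim\hol(\nabla)&36&406&2441&8212
\end{array}
\]
For $\TT^2\times\Sp(2)$ we get $\spa(1)\ltimes\HH^2$, which is the $11$-dimensional algebra of \cite[\S4.2]{BFGV}.

\subsection{The case of \texorpdfstring{$\SU(2k+1)$}{SU(2k+1)}}

\begin{proof}[Proof of Theorem \ref{B}]
Here $m=k$, $V_0=0$ and
\[
\g_i=\su(2k+3-2i)=\operatorname{span}(z_i,\dots,z_k)\oplus\bigoplus_{j\ge i}(\di_j\oplus\f_j).
\]
Both $(z_j)$ and $(e_j)$ are bases of $\mf b$. The subspace $\g_i$ is quaternionic if and only if
\begin{equation}\label{tail}
\operatorname{span}(z_i,\dots,z_k)=\operatorname{span}(e_i,\dots,e_k),
\end{equation}
and in that case $\g_i=V_i\oplus\dots\oplus V_k$.

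By \eqref{arrows}, all arrows $i\to j$ with $i<j$ are present, and \eqref{tail} holds exactly when there is no arrow from $\{i,\dots,k\}$ to $\{1,\dots,i-1\}$. So the components are the intervals which begin at an index satisfying \eqref{tail} and end just before the next such index, or at $k$. If $\{i\}$ is a component, then $z_i$ lies in $\operatorname{span}(e_i,\dots,e_k)$ but not in $\operatorname{span}(e_{i+1},\dots,e_k)$. Thus $\eps_i(z_i)\ne0$ and there is a loop at $i$. Every component is therefore cyclic.

Since $\g=[\g,\g]$ contains all the $e_i$, we have $\tau([\g,\g])=\bigoplus_C\R P_C$. Theorem \ref{main} now gives $\hol(\nabla)=\bigoplus_C\Hom(V_C,V_C\oplus W_C)$. This is the Lie algebra of the stabiliser of $\mathcal F$. That stabiliser is connected and $\SU(2k+1)$ is simply connected, so the stabiliser equals $\Hol(\nabla)$.

To realise a given division of $\{1,\dots,k\}$ into intervals, obtain the $e_j$ by cyclically permuting the $z_j$ within each interval.
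\end{proof}

On $\SU(5)$, for instance, the holonomy is $\GL(6,\HH)$ unless $e_2$ is a multiple of $z_2$, which is the statement conjectured in \cite[\S4.3]{BFGV}. In the remaining case it is the $112$-dimensional stabiliser of $\su(3)\cong\HH^2$.

\section{Proof of Theorem \ref{C}}\label{sec:irr}

Put $\chi=\sum_in_i\eps_i$, so that $\operatorname{tr}_\R\Lambda_X=-4\chi(X)$. For group manifolds, this linear form is a multiple of the connection form of the canonical bundle computed in \cite[\S5]{BFGV}.

\begin{proof}[Proof of Theorem \ref{C}]
(1) By \eqref{holalg}, the holonomy algebra annihilates $V_0$. If $V_0=0$, there is a component $C$ with $W_C=0$, and $V_C$ is invariant. So irreducibility requires $V_0=0$ and a single component $C$. Assume that these conditions hold.

If $C$ is not cyclic, then $m=1$, $[\g,\g]\subseteq\g_1+\mf l$ and $\eps_1(\g_1)=0$. Hence $\tau([\g,\g])=0$, and $\hol(\nabla)$ is zero if $C$ is flat and $\spa(n)$ otherwise. If $C$ is cyclic, then
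\begin{equation}\label{SLGL}
\Hol^0(\nabla)=\begin{cases}\SL(n,\HH)&\text{if }\chi([\g,\g])=0,\\ \GL(n,\HH)&\text{otherwise.}\end{cases}
\end{equation}

(2) Let $M=G$ have irreducible restricted holonomy. As observed in \cite[\S4.1]{BFGV}, and as one sees from \eqref{wolf}, a simple ideal not of the form $\su(2k+1)$ contains some $\g_i\cong\su(2)$. No arrow leaves such a vertex. By (1) it would be the only vertex, and it would then be flat, a contradiction. So all simple ideals have the form $\su(2k+1)$, and every $\mf z_i$ is a line. Since $V_0=0$ we have $\dim\mf b=m$, so $\g$ has trivial centre.

The unique component is cyclic: this is clear if $m\ge2$, and if $m=1$ then $\eps_1(z_1)\neq0$. Also $e_1\in[\g,\g]$ and $\chi(e_1)=n_1\ne0$. By \eqref{SLGL} the holonomy is $\GL(n,\HH)$.

Conversely, if $\g=\bigoplus_l\su(2k_l+1)$, then $z_1,\dots,z_m$ is a basis of $\mf b$ and $V_0=0$. For a dense open set of bases $(e_j)$, all the $\eps_j(z_i)$ are non-zero and every arrow is present.

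(3) On $\SU(n+1)/\SU(n-1)$ we have $m=1$ and $\mf a=\R z_1=\R e_1$. So $\eps_1(z_1)\neq0$. This gives a loop, and also $\chi([\g,\g])\ne0$. Now apply \eqref{SLGL}.

(4) Suppose that $\Hol^0(\nabla)=\SL(n,\HH)$ with $n\geq2$. Then there is a single component and it is cyclic. If $m=1$, the loop gives $\chi(\ka_1)\ne0$, contradicting \eqref{SLGL}. So $m\ge2$. An arrow leaves each vertex, so each $n_i\ge2$, and $n\ge4$.

Conversely, write $n=a+b$ with $a,b\ge2$, and take
\[
M=S^1\times\frac{\SU(a+1)\times\SU(b+1)}{\big(\SU(a-1)\times\SU(b-1)\big)\cdot\mathrm U(1)},\qquad \g_1=\su(a+1),\quad\g_2=\su(b+1).
\]
Here $\mathrm U(1)$ is generated by $z_1+z_2$, where $z_1=\sqrt{-1}\operatorname{diag}(a-1,a-1,-2,\dots,-2)$ and $z_2$ is defined likewise with $b$. Then $m=2$, $n_1=a$ and $n_2=b$. The plane $\mf a$ is spanned by the Lie algebra of $S^1$ and by $z:=(z_1)_\m=-(z_2)_\m$.

Choose a basis $e_1,e_2$ of $\mf a$ with $z=be_1-ae_2$. Then $\eps_2(z_1)$ and $\eps_1(z_2)$ are non-zero, so $1\to2\to1$. The projection of $[\g,\g]$ to $\mf a$ is $\R z$, and $\chi(z)=ab-ba=0$. By \eqref{SLGL}, $\Hol^0(\nabla)=\SL(n,\HH)$.
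\end{proof}

\begin{rmk}\label{rmk:SL}
For $X\in\Gamma$ we have $\det_\R\delta(X)=e^{4\chi(X)}$. The group $\Gamma$ spans $\mf t$, and $\chi(e_i)=n_i$. So the full holonomy group is never contained in $\SL(n,\HH)$ when $m\ge1$; for group manifolds this was known, see \cite{BFGV} and the references there. When $m=0$ the holonomy is trivial. The examples in (4) have fundamental group $\mathbb Z$, so their full holonomy group is $\SL(n,\HH)\times\mathbb Z$.
\end{rmk}

\begin{rmk}
In the case $\Hol^0(\nabla)=\Sp(n)$ of Theorem \ref{C}, the manifold is locally the Swann bundle of a Wolf space, whose hyperk\"ahler structure goes back to \cite{Sw}.
\end{rmk}

\end{document}
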